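\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{cla}[thm]{Claim}
\theoremstyle{definition}
\newtheorem*{lpc}{Lov\'asz--Plummer conjecture}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\conv}{conv}

\begin{document}
\title[A short proof of the Lov\'asz--Plummer conjecture]{A short proof
  that cubic bridgeless graphs have exponentially many perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof that a cubic bridgeless graph on $n$ vertices
  has at least $2^{n/1500}$ perfect matchings. This recovers, with a
  better constant, the theorem of Esperet, Kardo\v{s}, King, Kr\'al'
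  and Norine that settled a conjecture of Lov\'asz and Plummer. The
  only result of matching theory that we use is Edmonds' description
  of the perfect matching polytope.
\end{abstract}
\maketitle

\section{Introduction}

Write $m(G)$ for the number of perfect matchings of a graph $G$, and
$m(G,e)$ for the number of those that contain the edge $e$.
Petersen~\cite{petersen} proved that $m(G)\ge1$ whenever $G$ is cubic
and bridgeless. Lov\'asz and Plummer~\cite[Conjecture 8.1.8]{lp}
expected much more.

\begin{lpc}
  For some $\epsilon>0$, all cubic bridgeless graphs $G$ satisfy
  $m(G)\ge 2^{\epsilon|V(G)|}$.
\end{lpc}

The bipartite case is due to Voorhoeve~\cite{voorhoeve} and the planar
case to Chudnovsky and Seymour~\cite{cs}. Esperet, Kardo\v{s}, King,
Kr\'al' and Norine~\cite{ekkkn} proved the full conjecture, with
$\epsilon=1/3656$. Their induction plays Voorhoeve's splitting
operation against packings of \emph{burls}, sets of vertices that are
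likely to contain an alternating cycle. It involves pruning triangles,
following burls through splittings and through contractions of $2$-
and $3$-edge-cuts, and a lengthy case analysis for nested
$3$-edge-cuts.

A second line of work uses the geometry of the perfect matching
polytope. Barvinok~\cite{barvinok} obtained an exponential bound in
this way for cyclically $4$-edge-connected cubic graphs, and expressed
the hope that the method would lead to a simpler proof of the
conjecture. For $k$-regular graphs in which every odd set of vertices
is left by at least $k$ edges, exponential bounds were proved by Abdi,
Cornu\'ejols, Dadush and Dalirrooyfard~\cite{acdd} when $k\ge4$, and
an entropy inequality of OpenAI~\cite{openai} gives a base that grows
with $k$ and exceeds $1$ when $k\ge8$. These results do not cover
cubic graphs with many $3$-edge-cuts.

Here we carry the geometric approach through for all cubic bridgeless
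graphs, with no burls, splitting or pruning, and with no separate
treatment of $2$-edge-cuts.

\begin{thm}\label{t:main}
  A cubic bridgeless graph on $n$ vertices has at least $2^{n/1500}$
  perfect matchings.
\end{thm}

The quantity suited to induction is a product, and we prove the
following stronger statement.

\begin{thm}\label{t:product}
  Let $G$ be a cubic bridgeless graph on $n$ vertices, and let
  $e_1,e_2,e_3$ be the edges at some vertex. Then each $m(G,e_i)$ is
  positive, and if $n\ge6$ then
  $$m(G,e_1)\,m(G,e_2)\,m(G,e_3)\ge 2^{n/500}.$$
\end{thm}

Theorem~\ref{t:main} follows at once: $m(G)$ is the sum of the three
factors, so it is at least $3$, and for $n\ge6$ it is at least
$2^{n/1500}$. The factors cannot be bounded one at a time, since an
edge may lie in just one perfect matching; see~\cite[Figure 1]{ekkkn}.

Several ingredients come from earlier work. Decomposing along small
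cuts into \emph{hubs}, and treating branchings and long paths of the
decomposition separately, follows~\cite{cs,ekkkn}. The four counts
attached to a $3$-edge-cut in Section~\ref{s:chain} were used for
Klee-graphs in~\cite{ekss,cps}. Claim~\ref{cl:deep} is a version of
Lemma~3.2 of~\cite{barvinok}. Comparing a polynomial with a monomial
at all positive weights is in the spirit of Gurvits'
capacity~\cite{gurvits}. Bounding the dimension of a face by summing
second derivatives at an extremum is the device used
in~\cite{openai}. What we add is the use of the product in
Theorem~\ref{t:product} as the inductive quantity, and the two
inequalities, Lemmas~\ref{l:weighted} and~\ref{l:chain}, that make it
grow.

\subsection{Definitions and notation}

Graphs may have parallel edges but have no loops; they need not be
connected. For $X\subseteq V(G)$, the \emph{edge-cut} $\delta(X)$
consists of the edges between its two \emph{sides} $X$ and
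$V(G)\setminus X$. In a cubic graph $|\delta(X)|\equiv|X|\pmod 2$. We
call a cubic bridgeless graph \emph{prime} if it has at least four
vertices and each of its $3$-edge-cuts has a side consisting of one
vertex.

In $\R^{E(G)}$ we use the standard inner product and norm. The
all-ones vector is $\one$, the indicator vector of a set $M$ of edges
is $\chi^M$, and $x(M):=\ip{x}{\chi^M}$. We rely on the following
result.

\begin{thm}[Edmonds~\cite{edmonds}]\label{t:edmonds}
  A vector $x\in\R^{E(G)}$ is a convex combination of indicator
  vectors of perfect matchings of $G$ if and only if $x\ge0$,
  $x(\delta(v))=1$ for every vertex $v$, and $x(\delta(U))\ge1$ for
  every $U\subseteq V(G)$ of odd size.
\end{thm}

\section{The proof of Theorem~\ref{t:product}}

We cut the graph along $3$-edge-cuts into prime pieces and show that
the product in Theorem~\ref{t:product} is supermultiplicative. Every
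piece other than $K_4$ contributes an extra factor exponential in its
order, and four nested copies of $K_4$ contribute a factor of $2$.
These are our two main lemmas. We state them here and deduce the
theorem, leaving their proofs to Sections~\ref{s:chain}
and~\ref{s:weighted}.

\subsection{Lobes and hubs}

Fix a cubic bridgeless graph $G$. A \emph{lobe} is a set
$X\subseteq V(G)$ with $|\delta(X)|=3$. Lobes have odd size, and every
single vertex forms a lobe. For each lobe $X$ with $|X|>1$, fix a
partition of $X$ into at least two lobes, using as few as possible,
and call its members the \emph{parts} of $X$. The \emph{hub} of $X$ is
obtained from $G$ by shrinking each part to a vertex, shrinking
$V(G)\setminus X$ to a vertex $r$, and deleting the loops. Edges keep
their names, so $\delta(r)=\delta(X)$.

\begin{lem}\label{l:prime}
  Every hub is prime.
\end{lem}
\begin{proof}
  The hub of $X$ is cubic and has at least three vertices, hence at
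  least four. Its edge-cuts are edge-cuts of $G$, so it is bridgeless.
  Suppose it has a $3$-edge-cut with at least two vertices on each
  side. The side avoiding $r$ consists of at least two parts of $X$,
  but not all of them, and their union is a lobe. Merging these parts
  contradicts the choice of the partition.
\end{proof}

For a lobe $X$ and $D\subseteq\delta(X)$, let $\mu(X,D)$ be the number
of sets $N$ of edges with both ends in $X$ such that every vertex of
$X$ meets exactly one edge of $N\cup D$. We write $\mu(X,e)$ for
$\mu(X,\{e\})$, and put
$$p(X):=\prod_{e\in\delta(X)}\mu(X,e).$$
If $|X|=1$, all three factors equal $1$. If $X=V(G)\setminus\{v\}$,
then $\mu(X,e)=m(G,e)$, so $p(X)$ is the product in
Theorem~\ref{t:product}.

Let $X$ have hub $H$. Sorting the sets $N$ according to
$J=(N\cup D)\cap E(H)$ gives
\begin{equation}\label{e:glue}
  \mu(X,D)=\sum_{\substack{J\subseteq E(H)\\ J\cap\delta(X)=D}}\
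  \prod_{Y\text{ a part of }X}\mu\bigl(Y,J\cap\delta(Y)\bigr).
\end{equation}

\subsection{The two main lemmas}

For a prime graph $H$ on $h$ vertices, let $\gamma(H):=1$ if $H$ is
$K_4$, and otherwise let
$$\gamma(H):=\max\bigl\{2,\ \exp\bigl(\tfrac{h-8}{200}\bigr)\bigr\}.$$

\begin{lem}\label{l:weighted}
  Let $H$ be a prime graph with positive edge weights $w_e$, and let
  $e_1,e_2,e_3$ be the edges at a vertex $r$. Let $Z_i$ be the sum of
  $\prod_{e\in M}w_e$ over the perfect matchings $M$ of $H$ containing
  $e_i$. Then
  $$Z_1Z_2Z_3\ge\gamma(H)\prod_{e\in E(H)}w_e.$$
\end{lem}

\begin{cor}\label{c:mult}
  Every lobe $X$ has $\mu(X,e)\ge1$ for all $e\in\delta(X)$. If
  $|X|>1$ and $H$ is the hub of $X$, then
  $$p(X)\ge\gamma(H)\prod_{Y\text{ a part of }X}p(Y).$$
\end{cor}
\begin{proof}
  We use induction on $|X|$, the case $|X|=1$ being clear. For
  $e\in E(H)$, let $w_e$ be the product of $\mu(Y,e)$ over the one or
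  two parts $Y$ with $e\in\delta(Y)$. These weights are positive by
  induction, and $\prod_e w_e=\prod_Y p(Y)$. Let
  $\delta(X)=\{e_1,e_2,e_3\}$. Keeping in~\eqref{e:glue} only the
  terms in which $J$ is a perfect matching of $H$, we get
  $\mu(X,e_i)\ge Z_i$. Lemmas~\ref{l:prime} and~\ref{l:weighted} now
  give the inequality. In particular, none of the integers
  $\mu(X,e_i)$ is zero.
\end{proof}

The corollary gains nothing when the hub is $K_4$. The second lemma
makes up for this.

\begin{lem}\label{l:chain}
  Let $Y_0,\dots,Y_k$ be lobes such that, for $1\le t\le k$, the hub
  of $Y_t$ is $K_4$ and $Y_{t-1}$ is a part of $Y_t$. If $k=4$, or if
  $k=2$ and $|Y_0|=1$, then $p(Y_k)\ge2p(Y_0)$.
\end{lem}

\subsection{Proving Theorem~\ref{t:product}}

Define the \emph{surplus} of a lobe $X$ by
$$\sigma(X):=500\log_2p(X)-|X|.$$
If $H$ is a prime graph on $h$ vertices other than $K_4$, then
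$500\log_2\gamma(H)\ge\max\{500,\tfrac72(h-8)\}\ge3h+36$; use the
first term for $h\le150$ and the second for $h>150$. So by
Corollary~\ref{c:mult}, a lobe $X$ whose hub $H$ has $h$ vertices
satisfies
\begin{equation}\label{e:surplus}
  \sigma(X)\ge\sum_{Y\text{ a part of }X}\sigma(Y)+
  \begin{cases}0&\text{if $H$ is $K_4$,}\\ 3h+36&\text{otherwise.}
  \end{cases}
\end{equation}
Call a lobe \emph{large} if it has at least five vertices. Any other
lobe has one or three vertices, and so has surplus at least $-3$.

\begin{proof}[Proof of Theorem~\ref{t:product}]
  Positivity is part of Corollary~\ref{c:mult}. We show by induction
  on $|X|$ that \emph{every large lobe $X$ has $\sigma(X)\ge21$}.
  Taking $X=V(G)\setminus\{v\}$ then gives the theorem.

  Say that a lobe is \emph{thin} if its hub is $K_4$ and exactly one
  of its three parts is large. We first check that a large lobe
  $Y\subseteq X$ that is not thin has $\sigma(Y)\ge39$. By induction,
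  the large parts of $Y$ have surplus at least $21$, so all its parts
  have surplus at least $-3$.
  \begin{itemize}
  \item If the hub of $Y$ has $h$ vertices and is not $K_4$,
    then~\eqref{e:surplus} gives $\sigma(Y)\ge-3(h-1)+3h+36=39$.
  \item If the hub is $K_4$ and at least two parts are large,
    then~\eqref{e:surplus} gives $\sigma(Y)\ge21+21-3=39$.
  \item If the hub is $K_4$ and no part is large, then $|Y|\le9$ and
    some part $Y'$ has three vertices. We have $p(Y)\ge2$, by
    Lemma~\ref{l:chain} with $k=2$ if the hub of $Y'$ is $K_4$, and by
    Corollary~\ref{c:mult} if it is not. Hence $\sigma(Y)\ge500-9$.
  \end{itemize}

  Now put $X_0:=X$, and as long as $X_j$ is thin let $X_{j+1}$ be its
  large part. Each such step removes at most six vertices, and
  $\sigma(X_j)\ge\sigma(X_{j+1})-6$ by~\eqref{e:surplus}. If we reach
  a lobe $X_j$ with $j\le3$ that is not thin, then
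  $\sigma(X)\ge39-18=21$. Otherwise $X_0,\dots,X_3$ are all thin, and
  Lemma~\ref{l:chain} gives $p(X)\ge2p(X_4)$. As $X_4$ is large,
  induction yields $\sigma(X)\ge\sigma(X_4)+500-24\ge21$.
\end{proof}

\section{Proof of Lemma~\ref{l:chain}}\label{s:chain}

The gain comes from matchings that contain all three edges of a cut.
The lemma takes the place of the case analysis
in~\cite[Lemma 18]{ekkkn}.

\begin{proof}[Proof of Lemma~\ref{l:chain}]
  Label the edges of $\delta(Y_0)$ with $1,2,3$. For $t=1,\dots,k$ in
  turn, label $\delta(Y_t)$ as follows. Each of the three perfect
  matchings of the hub of $Y_t$ contains one edge of $\delta(Y_{t-1})$
  and one edge of $\delta(Y_t)$; give the latter the label of the
  former. The two cuts share exactly one edge, and this edge keeps its
  label, which we call $c_t$.

  Let $a_t(i):=\mu(Y_t,e)$, where $e\in\delta(Y_t)$ has label $i$, and
  let $b_t:=\mu(Y_t,\delta(Y_t))$. For $1\le t\le k$ and all $i$ we
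  have
  $$a_t(i)\ge a_{t-1}(i),\qquad a_t(c_t)\ge a_{t-1}(c_t)+b_{t-1},
  \qquad b_t\ge a_{t-1}(c_t).$$
  All three follow from~\eqref{e:glue} with $X=Y_t$. For the first,
  take for $J$ the perfect matching of the hub with label $i$. For the
  second, take the perfect matching with label $c_t$ and also
  $J=\delta(Y_{t-1})$. For the third, take $J=\delta(Y_t)$. In every
  case each of the two parts other than $Y_{t-1}$ meets exactly one
  edge of $J$, so it contributes a factor of at least $1$ by
  Corollary~\ref{c:mult}.

  Combining these inequalities, for $2\le t\le k$ we obtain
  $$a_k(c_t)\ge a_t(c_t)\ge a_{t-1}(c_t)+a_{t-2}(c_{t-1})
  \ge a_0(c_t)+a_0(c_{t-1}).$$
  The function $a_0$ takes at most three values, and only one if
  $|Y_0|=1$. Under either hypothesis, then, the sequence
  $a_0(c_1),\dots,a_0(c_k)$ is not strictly increasing. Choose
  $t\ge2$ with $a_0(c_{t-1})\ge a_0(c_t)$. Then
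  $a_k(c_t)\ge2a_0(c_t)$, while $a_k(i)\ge a_0(i)$ for the other two
  labels. Hence $p(Y_k)\ge2p(Y_0)$.
\end{proof}

\section{Proof of Lemma~\ref{l:weighted}}\label{s:weighted}

Let $h:=|V(H)|$ and $E:=E(H)$. Let $\calM_i$ be the set of perfect
matchings of $H$ containing $e_i$, and define
\begin{align*}
  S&:=\{\chi^{M_1}+\chi^{M_2}+\chi^{M_3}: M_i\in\calM_i
  \text{ for }i=1,2,3\},\\
  L&:=\{u\in\R^E: u_{e_1}=u_{e_2}=u_{e_3}=0,\
  u(\delta(v))=0\text{ for all }v\ne r\},\\
  Q&:=\{u\in L: u_e\ge-\tfrac25\text{ for all }e\in E\}.
\end{align*}
The space $L$ is defined by $h+2$ equations in $3h/2$ variables, so
$\dim L\ge h/2-2$. Every $u\in L$ sums to zero at every vertex. Hence
$\ip{u}{\one}=0$, and the coordinates of points of $Q$ are at most
$\tfrac45$, so $Q$ is compact.

\begin{cla}\label{cl:deep}
  For every $u\in Q$ we have $\one+u\in\conv S$.
\end{cla}
\begin{proof}
  The vector $x:=(\one+u)/3$ sums to $1$ at each vertex, and its
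  coordinates are at least $\tfrac15$. As $H$ is prime, an edge-cut
  with odd sides is either of the form $\delta(v)$ or has at least
  five edges. By Theorem~\ref{t:edmonds}, there is therefore a random
  perfect matching $\bM$ with $\Ex[\chi^{\bM}]=x$. Exactly one of
  $e_1,e_2,e_3$ lies in $\bM$, each with probability $\tfrac13$. Thus
  $$\one+u=3x=\sum_{i=1}^3\Ex[\chi^{\bM}\mid e_i\in\bM]\in\conv S.
  \qedhere$$
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:weighted}]
  The sets $\calM_i$ are nonempty by the claim, so for $\eta\in\R^E$
  we can define
  $$\Phi(\eta):=\sum_{i=1}^3\ln\sum_{M\in\calM_i}
  \exp\ip{\eta}{\chi^M}.$$
  With $\theta_e:=\ln w_e$, our goal is
  $\Phi(\theta)-\ip{\theta}{\one}\ge\ln\gamma(H)$. Multiplying out the
  three inner sums shows that
  $\exp\Phi(\eta)\ge\sum_{s\in S}\exp\ip{\eta}{s}$. So by
  Claim~\ref{cl:deep},
  \begin{equation}\label{e:lower}
    \Phi(\eta)\ge\max_{s\in S}\ip{\eta}{s}\ge\ip{\eta}{\one+u}
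    \qquad\text{for all $\eta\in\R^E$ and $u\in Q$.}
  \end{equation}
  Taking $\eta=\theta$ and $u=0$ settles the case of $K_4$. From now
  on $H$ is not $K_4$, and we prove the two bounds in the definition
  of $\gamma(H)$.

  \smallskip\noindent\emph{The factor $2$.}
  We have $L\ne\{0\}$. For $h\ge6$ this follows from the bound on
  $\dim L$. For $h=4$, some two vertices are joined by parallel edges,
  and by counting degrees so are the other two. One of these pairs
  avoids $r$, and putting $1$ and $-1$ on two of its edges gives a
  nonzero vector of $L$.

  A short nonzero $u\in L$ has $\pm u\in Q$, so by
  Claim~\ref{cl:deep} the point $\one$ lies in $\conv S$ and is not an
  extreme point of it. We can therefore write $\one$ as a convex
  combination $\sum_s\lambda_s s$ of vectors $s\in S\setminus\{\one\}$.
  Each such $s$ is a nonnegative integer vector with the same
  coordinate sum as $\one$, so it has a coordinate that is at least
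  $2$. This forces $\lambda_s\le\tfrac12$. By convexity of the
  exponential,
  $$\exp\Phi(\theta)\ge\sum_s2\lambda_s\exp\ip{\theta}{s}
  \ge2\exp\ip{\theta}{\one}.$$

  \smallskip\noindent\emph{The exponential factor.}
  Consider the function
  $$g(u):=\Phi\bigl(\theta+\tfrac14u\bigr)-\ip{\theta}{\one+u}
  -\tfrac18\|u\|^2.$$
  Applying~\eqref{e:lower} with $\eta=\theta+\tfrac14u$, and using
  $\ip{u}{\one}=0$, we get $g(u)\ge\tfrac18\|u\|^2$ on $Q$. From now
  on let $u$ be a point where $g$ attains its minimum on $Q$. We show
  that $u$ is far from the origin. Put
  $$F:=\{e\in E:u_e=-\tfrac25\},$$
  and let $y_1,\dots,y_d$ be an orthonormal basis of the space of
  vectors in $L$ that vanish on $F$. Then $d\ge h/2-2-|F|$.

  Let $\bM_i$ be a random member of $\calM_i$, where $M$ is chosen
  with probability proportional to
  $\exp\ip{\theta+\tfrac14u}{\chi^M}$. Since $u+ty_j\in Q$ for all $t$
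  close to $0$, minimality gives
  $$0\le\frac{\mathrm d^2}{\mathrm dt^2}\,g(u+ty_j)\Big|_{t=0}
  =\frac1{16}\sum_{i=1}^3\Var\ip{y_j}{\chi^{\bM_i}}-\frac14.$$
  Every perfect matching $M$ satisfies
  $\|\chi^M-\tfrac13\one\|^2=\tfrac h2\cdot\tfrac49+h\cdot\tfrac19
  =\tfrac h3$. Summing over $j$ and using Bessel's inequality, we find
  $$4d\le\sum_{i=1}^3\sum_{j=1}^d
  \Ex\bigl[\ip{y_j}{\chi^{\bM_i}-\tfrac13\one}^2\bigr]
  \le\sum_{i=1}^3\Ex\bigl[\|\chi^{\bM_i}-\tfrac13\one\|^2\bigr]=h.$$
  Hence $|F|\ge h/4-2$, and
  $$\Phi(\theta)-\ip{\theta}{\one}=g(0)\ge g(u)\ge\tfrac18\|u\|^2
  \ge\tfrac18\cdot\tfrac4{25}|F|\ge\tfrac{h-8}{200}.\qedhere$$
\end{proof}

\section{Concluding remarks}

\subsection{Improving the bound}
The constants were chosen for ease of checking. For instance, since
$u$ sums to zero at each vertex, the squares of its three coordinates
there add up to at least $\tfrac6{25}$ times the number of edges of
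$F$ at that vertex. Thus $\|u\|^2\ge\tfrac6{25}|F|$, and the exponent
in $\gamma(H)$ can be raised to $3(h-8)/400$. The rest of the proof
then works with $360$ in place of $500$, and gives
$m(G)\ge2^{n/1080}$. In the other direction, there are arbitrarily
large cubic bridgeless graphs with $O(2^{n/17.285})$ perfect
matchings~\cite{cps}.

\subsection{Perfect matchings containing a given edge}
In~\cite{ekkkn} the exponential bound is deduced from a dichotomy:
either every edge lies in exponentially many perfect matchings, or the
symmetric difference of some two perfect matchings has linearly many
components. Our argument bypasses this statement and does not reprove
it. Theorem~\ref{t:product} gives a different refinement, which holds
at every vertex of every cubic bridgeless graph with at least six
vertices.

\begin{thebibliography}{99}

\bibitem{acdd} A.~Abdi, G.~Cornu\'ejols, D.~Dadush and
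  M.~Dalirrooyfard, Lower bounds for cube-ideal set-systems, 2026,
  Corollary~6.6, as reported in~\cite{openai}.

\bibitem{barvinok} A.~Barvinok, A bound for the number of vertices of
  a polytope with applications, \emph{Combinatorica} 33 (2013), 1--10;
  arXiv:1108.2871.

\bibitem{cs} M.~Chudnovsky and P.~Seymour, Perfect matchings in planar
  cubic graphs, \emph{Combinatorica} 32 (2012), 403--424.

\bibitem{cps} M.~Cygan, M.~Pilipczuk and R.~\v{S}krekovski, A bound on
  the number of perfect matchings in Klee-graphs, \emph{Discrete Math.
  Theor. Comput. Sci.} 15(1) (2013), 37--52.

\bibitem{edmonds} J.~Edmonds, Maximum matching and a polyhedron with
  $0,1$-vertices, \emph{J. Res. Nat. Bur. Standards Sect. B} 69B
  (1965), 125--130.

\bibitem{ekkkn} L.~Esperet, F.~Kardo\v{s}, A.~D.~King, D.~Kr\'al' and
  S.~Norine, Exponentially many perfect matchings in cubic graphs,
  \emph{Adv. Math.} 227 (2011), 1646--1664. Numbering refers to the
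  revised version, arXiv:1012.2878.

\bibitem{ekss} L.~Esperet, D.~Kr\'al', P.~\v{S}koda and
  R.~\v{S}krekovski, An improved linear bound on the number of perfect
  matchings in cubic graphs, \emph{European J. Combin.} 31 (2010),
  1316--1334.

\bibitem{gurvits} L.~Gurvits, Van der Waerden/Schrijver--Valiant like
  conjectures and stable (aka hyperbolic) homogeneous polynomials: one
  theorem for all, \emph{Electron. J. Combin.} 15 (2008), R66.

\bibitem{lp} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory},
  North-Holland, Amsterdam, 1986.

\bibitem{openai} OpenAI, Entropy and face dimension of the
  perfect-matching polytope, preprint, September 2026,
  \texttt{github.com/openai/math}.

\bibitem{petersen} J.~Petersen, Die Theorie der regul\"aren graphs,
  \emph{Acta Math.} 15 (1891), 193--220.

\bibitem{voorhoeve} M.~Voorhoeve, A lower bound for the permanents of
  certain $(0,1)$-matrices, \emph{Indag. Math.} 41 (1979), 83--86.

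\end{thebibliography}

\end{document}
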